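# Cover Time and Broadcast Time via Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, elementary proofs of the two main bounds of Elsässer and Sauerwald [5] on the ratio $\mathcal R(G)$ between the cover time of a graph and the expected runtime of randomized broadcast. Both proofs work directly with the broadcast process, and both give stronger statements. For a graph $G=(V,E)$ with $n$ vertices, minimum degree $\delta$ and maximum degree $\Delta$, we show the following.

- The commute time between $s$ and $v$ is at most $2|E|/\delta$ times the expected broadcast time from $s$ to $v$. Hence $\mathcal R(G)=O(\frac{|E|}{\delta}\log n)$. The constant $2$ is optimal and replaces the earlier constant $4$.
- $\mathcal R(G)=\Omega(\delta^2/\Delta)$. For $\Delta=O(\delta)$, this improves $\Omega(\frac{\delta^2}{n\log n})$ to $\Omega(\delta)$.

A short additional argument gives $\mathcal R(G)=\Theta(n)$ whenever $\delta=\Omega(n)$.

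## 1. Introduction

**Motivation.** A *random walk* explores a graph by repeatedly moving to a uniformly random neighbor. In *randomized broadcast* (the push algorithm [7]), every vertex that holds a rumor passes it to a uniformly random neighbor in each round. Chandra et al. [2] suggested that the cover time of the walk should reflect the performance of such algorithms. Elsässer and Sauerwald [5] made this precise. Their main result is the pair of bounds

$$
\mathcal R(G)=O\Big(\frac{|E|}{\delta}\log n\Big)\ \text{ for all } G,
\qquad
\mathcal R(G)=\Omega\Big(\frac{\delta^2}{n\log n}\Big)\ \text{ if } \Delta=O(\delta).
\tag{1}
$$

These determine $\mathcal R(G)$ up to logarithmic factors on graphs of linear minimum degree. We show that both bounds follow from simple computations with the edges of a cut.

**Related Work.** The upper bound in [5] is obtained by comparing broadcast successively with a continuous-time protocol, with directed first-passage percolation and with undirected first-passage percolation. The proof then applies the theorem of Lyons, Pemantle and Peres [13] that expected passage times dominate effective resistances (see Lovász [12] for a generalization), followed by the commute time identity of [2].

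The lower bound in [5] uses a local spreading lemma and an approximate symmetry of broadcast times to partition the graph. The rumor is then moved between the parts by a coupling with the random walk. This gives a bound in terms of the blanket time, which is converted to the cover time by a theorem of Kahn, Kim, Lovász and Vu [11], later sharpened by Ding, Lee and Peres [4]. We are not aware of a simpler published proof of either bound in (1).

Several ideas used below have earlier sources.

- Viewing hitting times as voltages, as in Lemma 2.1, is due to [2].
- Sweeping through the level sets of a voltage is a standard device; see Benjamini and Kozma [1]. To our recollection it also underlies [13], and Theorem 3.1 is a discrete-time relative of that result.
- Summing expected one-step gains is known as additive drift [9].
- Sums of reciprocal cut sizes are familiar from continuous-time spreading [10, 15], which Sauerwald [16] compared with the round-based model.
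- The fact that small sets in a simple graph have large boundary is standard in work on minimum cuts. A result close in spirit to Lemma 4.2 is the bound $O(\frac n\delta\log\delta)$ of Ghaffari, Nowicki and Thorup [8] on the total diameter of the components of a random $2$-out subgraph.

**Our Results.** For the upper bound, we follow the largest voltage of an informed vertex and show that it rises slowly. For the lower bound, we add up the reciprocal boundary sizes of the growing informed set. This sum is small for *every* order in which the vertices can be informed, while each round contributes at least $1/(3\Delta)$ to it in expectation.

Neither proof uses an auxiliary process, a coupling or a Chernoff bound. The bounds (1), together with the finer inequalities from which [5] derives them, are proved without any cited result. Citations enter only in the improvements beyond (1). We do not revisit the separate bounds for sparse graphs or the constructions of [5].

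## 2. Notations, Definitions and Preliminaries

The graph $G=(V,E)$ is simple, undirected and connected, with $n\ge2$ vertices. For $S\subseteq V$, put

$$
\partial S:=\{(u,w): u\in S,\ w\notin S,\ \{u,w\}\in E\},
\qquad
\operatorname{vol}(S):=\sum_{u\in S}\deg(u).
$$

The *edge connectivity* is $\lambda:=\min_{\emptyset\ne S\subsetneq V}|\partial S|$. We write $N(u)$ for the neighborhood of $u$, and set $p_{uw}:=1/\deg(u)$ if $w\in N(u)$ and $p_{uw}:=0$ otherwise.

**Random Walk.** The *hitting time* $\mathsf H(u,v)$ is the expected time for a walk from $u$ to reach $v$, with $\mathsf H(v,v)=0$. Its maximum over all pairs is $\mathsf H_{\max}$. The *commute time* is $\mathsf C(u,v):=\mathsf H(u,v)+\mathsf H(v,u)$.

The *cover time* $\mathsf{COV}(G)$ is the expected time to visit all vertices. The *blanket time* $\mathsf{BLA}(G)$ is the expectation of the first time $t$ at which every vertex $u$ has been visited between $\frac12t\pi(u)$ and $2t\pi(u)$ times, where $\pi(u)=\deg(u)/(2|E|)$. Both are maximized over the starting vertex. By definition,

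$$
\mathsf H_{\max}\le\mathsf{COV}(G)\le\mathsf{BLA}(G).
$$

The following identity connects the walk to cuts.

**Lemma 2.1.** *If $S\subseteq V$ and $v\notin S$, then*

$$
\sum_{(u,w)\in\partial S}\big(\mathsf H(u,v)-\mathsf H(w,v)\big)=\operatorname{vol}(S).
$$

*Proof.* For $u\ne v$, conditioning on the first step gives $\sum_{w\in N(u)}(\mathsf H(u,v)-\mathsf H(w,v))=\deg(u)$. Sum over $u\in S$. The two terms belonging to an edge inside $S$ cancel. ∎

**Randomized Broadcast.** Let $I_t$ be the set of informed vertices after $t$ rounds, with $I_0=\{s\}$. In round $t+1$, each $u\in I_t$ independently *calls* one uniformly random neighbor. The set $I_{t+1}$ consists of $I_t$ and all called vertices.

Let $\mathsf{RBA}(s,v)$ be the first $t$ with $v\in I_t$, and let $\mathsf{RBA}(s)$ be the first $t$ with $I_t=V$. Both are almost surely finite. Following [5], we write

$$
\mathbf E[\mathsf{RBA}(G)]:=\max_{s\in V}\mathbf E[\mathsf{RBA}(s)],
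\qquad
\mathcal R(G):=\frac{\mathsf{COV}(G)}{\mathbf E[\mathsf{RBA}(G)]}.
$$

## 3. Upper Bound on $\mathcal R(G)$

**Theorem 3.1.** *For every graph $G$ and all vertices $s\neq v$,*

$$
\mathsf C(s,v)\le\frac{2|E|}{\delta}\cdot\mathbf E[\mathsf{RBA}(s,v)].
$$

*Consequently, $\mathcal R(G)=O\big(\frac{|E|}{\delta}\log n\big)$.*

*Proof.* Define the voltage $\varphi(x):=\mathsf H(x,s)-\mathsf H(x,v)$, so that $\varphi(v)-\varphi(s)=\mathsf C(s,v)$. If $s\in S$ and $v\notin S$, adding the identities of Lemma 2.1 for $(S,v)$ and $(V\setminus S,s)$ gives

$$
\sum_{(u,w)\in\partial S}\big(\varphi(w)-\varphi(u)\big)=2|E|.
\tag{2}
$$

Let $M_t:=\max_{x\in I_t}\varphi(x)$, and let $\tau$ be the first $t$ with $M_t\ge\varphi(v)$. Then $\tau\le\mathsf{RBA}(s,v)$.

Condition on the first $t$ rounds and suppose $t<\tau$. The set $S:=\{x:\varphi(x)\le M_t\}$ contains $I_t$ but not $v$. Thus (2) applies to it, and all terms of the sum are positive. The maximum can rise only through a call along some $(u,w)\in\partial S$, and for such a pair $\varphi(w)-M_t\le\varphi(w)-\varphi(u)$. Therefore

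$$
0\le M_{t+1}-M_t\le\sum_{(u,w)\in\partial S}\big(\varphi(w)-\varphi(u)\big)\,\mathbf 1\{u\text{ calls }w\text{ in round }t+1\}.
$$

Each call has probability at most $1/\delta$, so by (2) the expected rise is at most $2|E|/\delta$. Summing over the rounds proves the first claim:

$$
\mathsf C(s,v)\le\mathbf E[M_\tau-M_0]
=\sum_{t\ge0}\mathbf E\big[(M_{t+1}-M_t)\mathbf 1\{t<\tau\}\big]
\le\frac{2|E|}{\delta}\,\mathbf E[\tau].
$$

In particular, $\mathsf H_{\max}\le\frac{2|E|}{\delta}\mathbf E[\mathsf{RBA}(G)]$. The passage to the cover time is the usual one. Divide the walk into segments of $\lceil2\mathsf H_{\max}\rceil$ steps. By Markov's inequality, a segment misses a given vertex with probability at most $1/2$, wherever it starts. So after $k$ segments, some vertex is still unvisited with probability at most $n2^{-k}$, and

$$
\mathsf{COV}(G)\le\lceil2\mathsf H_{\max}\rceil\sum_{k\ge0}\min\{1,n2^{-k}\}=O(\mathsf H_{\max}\log n).
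\qquad∎
$$

**Remark 3.2.** The first inequality is an equality whenever $\{s,v\}$ is a bridge and $\deg(s)=\delta$. In that case (2) gives $\mathsf C(s,v)=2|E|$, and $\mathsf{RBA}(s,v)$ is geometric with mean $\delta$.

## 4. Lower Bound on $\mathcal R(G)$

### 4.1. Broadcast Time and Edge Connectivity

**Theorem 4.1.** *For every graph $G$,*

$$
\mathbf E[\mathsf{RBA}(G)]
\le\frac{9n\Delta}{\delta}\Big(\frac1\lambda+\frac{8\ln(\delta+1)}{\delta}\Big)
\le\frac{\Delta}{\delta^2}\big(18\,\mathsf H_{\max}+72\,n\ln n\big).
$$

*Proof.* Fix the source $s$. List the vertices in the order in which they become informed, breaking ties by a fixed order on $V$. Let $S_j$ consist of the first $j$ vertices of the list, and put

$$
W:=\sum_{j=1}^{n-1}\frac1{|\partial S_j|}.
$$

We first bound $W$ deterministically, using that two nearby sets in the chain cannot both have a small boundary. We then bound the contribution of each round to $W$ from below.

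**Lemma 4.2.** *For every order of the vertices,* $\displaystyle W\le\frac{3n}{\delta}\Big(\frac1\lambda+\frac{8\ln(\delta+1)}{\delta}\Big)$.

*Proof.* Suppose $1\le k=|i-j|\le\delta/2$, and let $D$ be the set of $k$ vertices in which $S_i$ and $S_j$ differ. Since $G$ is simple, each vertex of $D$ has at least $\delta/2$ neighbors outside $D$. Every edge leaving $D$ crosses the cut defined by $S_i$ or the one defined by $S_j$. Hence

$$
|\partial S_i|+|\partial S_j|\ge|i-j|\cdot\delta/2.
\tag{3}
$$

Split $\{1,\dots,n-1\}$ into at most $2n/\delta+1\le3n/\delta$ intervals, each with at most $\lfloor\delta/2\rfloor+1$ elements. Within one interval, let $i$ minimize $|\partial S_i|$. Then $|\partial S_i|\ge\lambda$, and (3) gives $|\partial S_j|\ge|i-j|\,\delta/4$ for every other $j$ in the interval. The interval therefore contributes at most

$$
\frac1\lambda+2\sum_{k=1}^{\lfloor\delta/2\rfloor}\frac4{k\delta}
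\le\frac1\lambda+\frac{8\ln(\delta+1)}{\delta}
$$

to $W$, where we used $1/k\le\int_{k-1/2}^{k+1/2}dx/x$. ∎

The contribution of round $t+1$ to $W$ is

$$
Z_t:=\sum_{|I_t|\le j<|I_{t+1}|}\frac1{|\partial S_j|}.
$$

**Lemma 4.3.** *Conditioned on any outcome of the first $t$ rounds with $I_t\ne V$, the expectation of $Z_t$ is at least $1/(3\Delta)$.*

*Proof.* All probabilities in this proof are conditional on that outcome. Let $b:=|\partial I_t|$, let $X$ be the number of newly informed vertices, and let $\mu:=\mathbf E[X]$.

A vertex $w\notin I_t$ with $d\le\Delta$ informed neighbors is called with probability at least $1-e^{-d/\Delta}\ge d/(2\Delta)$. Summing over $w$ gives $\mu\ge b/(2\Delta)>0$.

Two distinct vertices $w,w'\notin I_t$ both remain uninformed with probability

$$
\prod_{u\in I_t}(1-p_{uw}-p_{uw'})\le\prod_{u\in I_t}(1-p_{uw})\cdot\prod_{u\in I_t}(1-p_{uw'}).
$$

So the events of remaining uninformed have nonpositive pairwise covariance, and the same holds for their complements. This gives $\mathbf E[X(X-1)]\le\mu^2$. The nonnegative variable $Y:=bX+\Delta X(X-1)$ therefore satisfies

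$$
\mathbf E[Y]\le b\mu+\Delta\mu^2\le3\Delta\mu^2.
$$

Adding one vertex to a set enlarges its boundary by at most $\Delta$. Hence each of the $X$ denominators in $Z_t$ is at most $b+\Delta(X-1)$. It follows that $X^2\le Z_tY$, which also holds when $X=0$. By the Cauchy–Schwarz inequality,

$$
\mu^2\le\big(\mathbf E\big[\sqrt{Z_tY}\big]\big)^2\le\mathbf E[Z_t]\,\mathbf E[Y]\le3\Delta\mu^2\,\mathbf E[Z_t].
\qquad∎
$$

We now complete the proof of Theorem 4.1. Since $W=\sum_{t\ge0}Z_t$, Lemma 4.3 yields

$$
\mathbf E[W]\ge\frac1{3\Delta}\sum_{t\ge0}\mathbf{Pr}[I_t\ne V]=\frac{\mathbf E[\mathsf{RBA}(s)]}{3\Delta}.
$$

Together with Lemma 4.2, this proves the first inequality.

For the second, take a minimum cut, let $S$ be a side with $\operatorname{vol}(S)\ge|E|$, and pick $v\notin S$. The sum in Lemma 2.1 has $\lambda$ terms, each at most $\mathsf H_{\max}$. Thus $\lambda\mathsf H_{\max}\ge|E|\ge n\delta/2$. Substituting $1/\lambda\le2\mathsf H_{\max}/(n\delta)$ and $\delta+1\le n$ finishes the proof. ∎

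**Corollary 4.4.** *If $\Delta=O(\delta)$, then*

$$
\mathbf E[\mathsf{RBA}(G)]=O\Big(\frac{\mathsf{COV}(G)}{\delta}+\frac n\delta\log n\Big).
$$

This is immediate from $\mathsf H_{\max}\le\mathsf{COV}(G)$, and it contains both main statements of [5, Section 4.2]. First, $\mathsf{COV}(G)\le\mathsf{BLA}(G)$ and $\delta<n$ give

$$
\mathbf E[\mathsf{RBA}(G)]=O\Big(\frac{\mathsf{BLA}(G)}\delta+\frac{n^2}{\delta^2}\log^2n\Big).
$$

Second, the trivial estimate $\mathsf{COV}(G)\ge n-1$ gives $\mathcal R(G)=\Omega(\delta/\log n)$, which implies the lower bound in (1). This completes the proof of (1).

### 4.2. Discussion

Known results on cover times allow us to go further. Feige [6] proved that $\mathsf{COV}(G)\ge(1-o(1))\,n\ln n$ for every connected graph. Both terms in the last bracket of Theorem 4.1 are therefore $O(\mathsf{COV}(G))$.

**Corollary 4.5.** *Every graph satisfies $\mathcal R(G)=\Omega(\delta^2/\Delta)$. In particular, $\mathcal R(G)=\Omega(\delta)$ if $\Delta=O(\delta)$.*

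For $d\ge\sqrt n$, Elsässer and Sauerwald [5, Section 4.3] give $d$-regular graphs with $\mathcal R(G)=O(d\log n)$. In this range, Corollary 4.5 reduces the polynomial gap left there to a factor of $O(\log n)$. For linear minimum degree, no logarithmic factor is needed in either direction.

**Proposition 4.6.** *Fix $\varepsilon>0$. If $\delta\ge\varepsilon n$, then $\mathcal R(G)=\Theta(n)$, with constants depending only on $\varepsilon$.*

The proof covers the graph by a bounded number of well-connected pieces, an approach also taken by Cooper, Frieze and Pegden [3]. It uses two classical facts.

- **(a)** $\mathsf C(x,y)=2|E|\,\mathsf R(x,y)$, where $\mathsf R$ is the effective resistance with unit resistors on the edges. Deleting edges cannot decrease $\mathsf R$ (see [2]).
- **(b)** A walk started in $U\subseteq V$ visits all of $U$ in expected time at most $(1+\ln|U|)\max_{x,y\in U}\mathsf H(x,y)$ (Matthews [14]).

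*Proof.* The lower bound follows from Corollary 4.5. For the upper bound, call two distinct vertices *close* if they have at least $\varepsilon^2n/4$ common neighbors. The paths of length two between close vertices $x,y$ give $\mathsf R(x,y)\le8/(\varepsilon^2n)$, so $\mathsf C(x,y)\le8n/\varepsilon^2$ by (a).

Choose a maximal set $\{x_1,\dots,x_k\}$ with no close pair. Then $k<r:=\lceil2/\varepsilon\rceil$. Otherwise, the union of $r$ of their neighborhoods would have size at least

$$
r\varepsilon n-\binom r2\frac{\varepsilon^2n}4
=r\varepsilon n\Big(1-\frac{(r-1)\varepsilon}8\Big)\ge\frac32n.
$$

Let $U_i$ consist of $x_i$ and the vertices close to it. By maximality, these sets cover $V$. Passing through $x_i$ shows that hitting times between vertices of $U_i$ are at most $16n/\varepsilon^2$. Reaching and then covering each $U_i$ in turn, we obtain from (b)

$$
\mathsf{COV}(G)\le k\Big(\mathsf H_{\max}+\frac{16n}{\varepsilon^2}(1+\ln n)\Big).
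$$

Theorem 3.1 gives $\mathsf H_{\max}\le\frac n\varepsilon\mathbf E[\mathsf{RBA}(G)]$. Also $\mathbf E[\mathsf{RBA}(G)]\ge\log_2n$, since the informed set at most doubles in each round. Hence $\mathsf{COV}(G)=O(n\cdot\mathbf E[\mathsf{RBA}(G)])$. ∎

## 5. Conclusion

We derived both directions of the comparison between cover time and broadcast time from cuts. The upper bound uses the level sets of a voltage, and the lower bound uses the informed sets themselves. For graphs with $\Delta=O(\delta)$, the result is

$$
\mathcal R(G)=\Omega(\delta)\qquad\text{and}\qquad\mathcal R(G)=O(n\log n).
$$

The lower bound is optimal up to a logarithmic factor for $\delta\ge\sqrt n$. For smaller degrees, the examples of [5] have $\mathcal R(G)=O(\sqrt n\log^2n)$. Our argument does not decide whether these are extremal up to logarithmic factors throughout that range.
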